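# Intermittency in the curl of the Gaussian free field: an elementary coarse-to-fine proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otto and Wagner proved that the Jacobian matrices of the harmonic and Lagrangian coordinates of a diffusion in the curl of the planar Gaussian free field are non-conformal and not equi-integrable. We give a short proof of both theorems, including the quantitative homogenization estimate on which they rest. The main idea is to insert the scales of the drift from the largest to the smallest. The residual is then an explicit orthogonal sum, and the Jacobian is close to a product of independent matrices. No flux corrector and no stochastic calculus in the scale variable are needed.

## 1. Setting and results

Let $0<\varepsilon\le1$. Let $b$ be the smooth, centred, divergence-free Gaussian field on $\mathbb R^2$ with

$$
\mathbb E\, b(x)\otimes b(y)=\varepsilon^2\int_{|k|\le1}e^{ik\cdot(x-y)}\,\frac{k^\perp\otimes k^\perp}{|k|^2}\,\frac{dk}{2\pi}. \tag{1}
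$$

For $L>1$, let $b_L$ be the part of $b$ with frequencies $1/L<|k|\le1$.

A *stationary field* is a function of $b$ that commutes with translations. Under an expectation it is evaluated at the origin, and $\|h\|^2=\mathbb E|h|^2$. Matrices carry the Frobenius norm, and $(\nabla V)_{ac}=\partial_aV^c$. The constants in $C$, $\lesssim$ and $O(\cdot)$ are universal.

The **Lagrangian coordinates** $\bar X_t(x)$ are the average over the Brownian motion $W$ of the solution of

$$
X_t(x)=x+\int_0^tb(X_s(x))\,ds+\sqrt2\,W_t .
$$

The Jacobian $F_L$ of the **harmonic coordinates** is the stationary, square-integrable matrix field with mean $I$ whose columns $F$ are curl-free and solve $\nabla\cdot F+b_L\cdot F=0$. The effective diffusivity is $\lambda_L=\frac12\mathbb E|F_L|^2$.

The field $F_L$ is well defined by the following qualitative fact. It applies because $b_L$ has a stationary, ergodic, square-integrable stream function. It is the only result from homogenization theory that we use.

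**Fact** ([F, Proposition 2.3], after [Oe]). *For every stationary square-integrable vector field $f$, there is a unique stationary, square-integrable, curl-free, mean-zero field $z$ with $\nabla\cdot z+b_L\cdot z=\nabla\cdot f$. It satisfies $\|z\|\le\|f\|$.*

We treat both kinds of coordinates together. Put

$$
\Lambda=\sqrt{1+\varepsilon^2\ln L},\qquad T=L^2 .
$$

In the *harmonic case*, let $R=|F_L|^2$ and $K=|\det F_L|$. In the *Lagrangian case*, let

$$
R=\frac1T\int_T^{2T}|\nabla\bar X_t|^2\,dt,\qquad K=\frac1T\int_T^{2T}|\det\nabla\bar X_t|\,dt .
$$

**Theorem 1.** *In both cases, for all $0<\varepsilon\le1$, $L>1$ and $0\le\theta\le\frac12$,*

$$
|\mathbb ER-2\Lambda|\lesssim\varepsilon\Lambda,\qquad \mathbb EK\lesssim1+\varepsilon\Lambda, \tag{2}
$$

$$
\mathbb E\Big[R\,;\ R\notin\big(\Lambda^{3/2-\theta},\Lambda^{3/2+\theta}\big)\Big]\lesssim\big(\varepsilon^2+\Lambda^{-\theta^2/2}\big)\Lambda . \tag{3}
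$$

Thus, for small $\varepsilon$ and large $\Lambda$, the mean of $R$ is about $2\Lambda$ but comes from values near $\Lambda^{3/2}$.

**Corollary 2.** *There is a universal $\varepsilon_0>0$ such that the following holds in both cases. Let $\varepsilon\le\varepsilon_0$ and $\lambda=\frac12\mathbb ER$. Then $\Lambda/2\le\lambda\le2\Lambda$, and for $0\le\alpha<\frac12$,*

$$
\mathbb EK\lesssim1+\varepsilon\,\mathbb ER,\qquad
\frac{\mathbb E[R\,;\,R\le\lambda^\alpha\,\mathbb ER]}{\mathbb ER}\lesssim\varepsilon^2+\lambda^{-(1/2-\alpha)^2/2}. \tag{4}
$$

*Moreover, $R/\mathbb ER$ is not equi-integrable along any sequence with $\varepsilon\le\varepsilon_0$ and $\varepsilon^2\ln L\to\infty$.*

For $\varepsilon\ll1$ and $\lambda\gg1$, both $\mathbb EK/\mathbb ER$ and the ratio in (4) are small. Negative $\alpha$ are covered by $\alpha=0$. So the harmonic case gives Theorem 2.1 of Otto and Wagner [OW], and the Lagrangian case gives their Theorem 1.1. No further relation between $\varepsilon$ and $L$ is required.

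### Previous proofs

Chatzigeorgiou, Morfe, Otto and Wang [CMOW] proved that $\lambda_L\approx\Lambda$ for small $\varepsilon$. They built an approximate corrector and an approximate flux corrector by adding larger and larger scales. Morfe, Otto and Wagner [MOW1] recast this construction as Itô equations in $\ln L$.

The proof in [OW] imports the error estimates of these two papers. It then computes tensorial quadratic variations, integrates moment equations, and analyses a backward Kolmogorov equation.

The simplest previous route that I know is [MOW2, MOW3]. It keeps the same homogenization argument and compares the approximate Jacobian with a Brownian motion on $\mathrm{SL}(2)$. The squared norm of that process is then compared with a scalar geometric Brownian motion. Spatial increments and higher dimensions, which we do not consider, are treated in [MOW3, KOW]. A different, coarse-graining method gives a quenched invariance principle [ABK].

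### What is new

The contribution is the proof. In [CMOW, OW, MOW1–3], the fast object in each two-scale expansion is the corrector of *all* finer scales, so its flux must also be controlled. In the opposite order, the fast object is a *single Gaussian frequency shell*, and only Poisson's equation has to be solved.

| Step | [OW], [MOW1–3] | This paper |
|---|---|---|
| Approximate solution | Two field-valued Itô equations, for the corrector and flux corrector | One finite recursion, (10) |
| Residual | A third Itô equation, estimated using moments of both correctors and the stream function | An explicit orthogonal sum, (16) |
| Tails | A backward Kolmogorov equation, or comparison of SDEs | One Taylor expansion, Lemma 5 |

The argument also gives the explicit rate in (3) and the upper half of (3), which are not stated in [OW]. The upper half shows that the threshold $\alpha=\frac12$ is optimal.

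Several ingredients are borrowed. The independent shells, their correctors and the running diffusivity come from [CMOW]. The multiplicative picture of the Jacobian is due to [OW], and the exponent $p(p+1)/2$ below appears in [MOW2, MOW3]. Two-scale expansions are iterated from large to small scales in [AV], for a specially constructed deterministic drift. Following a single vector through a product of isotropic matrices is classical [CN].

## 2. Frequency shells

Let $N=\lceil\log_2L\rceil$ and $\kappa_j=\max(2^{-j},1/L)$ for $0\le j\le N$. For $j<N$, let $\beta_j$ be the part of $b$ with frequencies $\kappa_{j+1}<|k|\le\kappa_j$. Set $\beta_N=0$ in the harmonic case and $\beta_N=b-b_L$ in the Lagrangian case.

The $\beta_j$ are independent divergence-free Gaussian fields, and (1) gives

$$
\|\beta_j\|\le\varepsilon\kappa_j\le\varepsilon\,2^{1-j}\qquad(0\le j\le N). \tag{5}
$$

Write $B_j=\sum_{i\ge j}\beta_i$. Then $B_0$ is the relevant drift, $b_L$ or $b$.

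Define running diffusivities by $\mu_0=1$ and

$$
\delta_j=\frac{\varepsilon^2\ln(\kappa_j/\kappa_{j+1})}{2\mu_j^2},\qquad \mu_{j+1}=(1+\delta_j)\mu_j\qquad(0\le j<N).
$$

Then $\delta_j\le\varepsilon^2/(2\mu_j^2)\le\varepsilon^2/\mu_{j+1}$, and

$$
\mu_{j+1}^2-\mu_j^2=\varepsilon^2\Big(1+\frac{\delta_j}2\Big)\ln\frac{\kappa_j}{\kappa_{j+1}},\qquad \frac{\delta_j}{\mu_{j+1}}=\frac1{\mu_j}-\frac1{\mu_{j+1}} .
$$

Summing over $j$ gives

$$
\Lambda\le\mu_N\le(1+\varepsilon^2)\Lambda,\qquad\sum_j\frac{\delta_j}{\mu_{j+1}}\le1,\qquad\sum_j\delta_j^2\le\varepsilon^2. \tag{6}
$$

For $j<N$, define the divergence-free Gaussian field $V_j$ and the trace-free Gaussian matrix $A_j$ by

$$
V_j=(-\mu_j\Delta)^{-1}\beta_j,\qquad A_j=\nabla V_j(0).
$$

We read off their covariances from (1) in polar coordinates. First,

$$
\mathbb E\,\beta_j\otimes V_j=\mu_j\delta_jI,\qquad \mathbb E\,V_j\otimes V_j=v_jI\quad\text{with }v_j\le4^{j+1}\delta_j. \tag{7}
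$$

Next, for any quadratic form $Q$ on matrices, $\mathbb EQ(A_j)$ equals $2\delta_j$ times the average of $Q(n\otimes n^\perp)$ over unit vectors $n$. Hence, for every unit vector $e$,

$$
\mathbb E|A_je|^2=\delta_j,\qquad\mathbb E(e\cdot A_je)^2=\frac{\delta_j}4,\qquad\mathbb E\det A_j=0. \tag{8}
$$

Finally, $V_j(0)$ and $A_j$ are uncorrelated, because the corresponding integrand is odd in $k$. So for every deterministic vector $y$ and matrix $M$,

$$
\mathbb E\,|(I+A_j)y+MV_j|^2=(1+\delta_j)|y|^2+v_j|M|^2. \tag{9}
$$

We shall show that both Jacobians are close to

$$
G=(I+A_0)(I+A_1)\cdots(I+A_{N-1}).
$$

## 3. The coarse-to-fine expansion

Fix a unit vector $\xi$. Start from $u_N(x)=\xi\cdot x$ and define, for $j=N-1,\dots,0$,

$$
u_j=u_{j+1}+w_j,\qquad w_j=V_j\cdot\nabla u_{j+1}. \tag{10}
$$

The field $\varphi=u_0-\xi\cdot x=\sum_jw_j$ is stationary. Note that $u_{j+1}$ depends only on the shells $\beta_i$ with $i>j$, and so is independent of $\beta_j$.

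**Proposition 3.** *There is a stationary vector field $f$ such that*

$$
\Delta u_0+B_0\cdot\nabla u_0=\xi\cdot\beta_N+\nabla\cdot f
$$

*and*

$$
\|\nabla u_0-G\xi\|^2+L^{-2}\|\varphi\|^2+\|f\|^2\lesssim\varepsilon^2\Lambda .
$$

**Proof.** *Step 1: two properties of $w_j$.* By induction, $w_j$ is a linear combination of products of components of $V_j,\dots,V_{N-1}$ and their derivatives, with **at most one factor from each shell**. We claim that

$$
\|\nabla^2w_j\|\le4^{1-j}\|w_j\|,\qquad\|w_jB_j\|\lesssim\varepsilon2^{-j}\|w_j\|. \tag{11}
$$

The spectral measure of a product of independent stationary fields is the convolution of their spectral measures. So the spectrum of $w_j$ lies in the disc of radius $\sum_{i\ge j}2^{-i}\le2^{1-j}$. This gives the first bound.

For the second, fix $i\ge j$ and condition on all shells except $\beta_i$. Then $w_j(0)$ is affine in $\beta_i$, hence Gaussian. A real Gaussian variable $Z$ with any mean satisfies $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. Conditional Cauchy–Schwarz, applied with each component of $\beta_i(0)$, therefore gives

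$$
\|w_j\beta_i\|^2\le3\|w_j\|^2\|\beta_i\|^2 .
$$

Take square roots, sum over $i\ge j$, and use (5).

*Step 2: the gradient.* Put $m_j=\|\nabla u_j\|$. At the origin, (10) gives

$$
\nabla u_j=(I+A_j)\nabla u_{j+1}+(\nabla^2u_{j+1})V_j .
$$

By independence, (9) and (7),

$$
m_j^2=(1+\delta_j)m_{j+1}^2+v_j\|\nabla^2u_{j+1}\|^2,\qquad\|w_j\|\le2^{j+1}\sqrt{\delta_j}\,m_{j+1}. \tag{12}
$$

For $i>j$ we thus have $m_{i+1}\le m_{j+1}$, and also $\sqrt{\delta_i}\le\varepsilon/\mu_j$. So (11) yields

$$
\|\nabla^2u_{j+1}\|\le\sum_{j<i<N}\|\nabla^2w_i\|\le8\sum_{j<i<N}2^{-i}\sqrt{\delta_i}\,m_{i+1}\lesssim2^{-j}\frac{\varepsilon}{\mu_j}\,m_{j+1}.
$$

Together with (7), (11) and (12), this gives the estimate that controls all errors:

$$
\mu_j^2v_j\|\nabla^2u_{j+1}\|^2+\|w_jB_j\|^2\lesssim\varepsilon^2\delta_j\,m_{j+1}^2. \tag{13}
$$

Insert (13) into (12), multiply by $\mu_j$, and use $\mu_j\ge1$:

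$$
\mu_jm_j^2\le\Big(1+C\varepsilon^2\frac{\delta_j}{\mu_{j+1}}\Big)\mu_{j+1}m_{j+1}^2 .
$$

Since $m_N=1$, it follows from (6) that

$$
\mu_jm_j^2\le e^{C\varepsilon^2}\mu_N\lesssim\Lambda\qquad(0\le j\le N). \tag{14}
$$

In particular, $\|\varphi\|\le\sum_{j<N}2^{j+1}\varepsilon\,m_0\lesssim\varepsilon L\sqrt\Lambda$.

Now let $g_N=\xi$ and $g_j=(I+A_j)g_{j+1}$, so that $g_0=G\xi$. By (9), the numbers $d_j=\|\nabla u_j-g_j\|$ satisfy the same recursion as $m_j$:

$$
d_j^2=(1+\delta_j)d_{j+1}^2+v_j\|\nabla^2u_{j+1}\|^2,\qquad d_N=0 .
$$

Subtracting the two recursions gives $m_0^2-d_0^2=\prod_j(1+\delta_j)=\mu_N$. By (14),

$$
\|\nabla u_0-G\xi\|^2=m_0^2-\mu_N\lesssim\varepsilon^2\Lambda .
$$

*Step 3: the residual.* Put $r_j=\mu_j\Delta u_j+B_j\cdot\nabla u_j$. Then $r_N=\xi\cdot\beta_N$, and we want to compute $r_0$. Abbreviate $u=u_{j+1}$ and $V=V_j$. By the definitions,

$$
r_j-r_{j+1}=\big(\mu_j\Delta w_j+\beta_j\cdot\nabla u\big)+\big(B_j\cdot\nabla w_j-\mu_j\delta_j\Delta u\big). \tag{15}
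$$

Since $\mu_j\Delta V=-\beta_j$ and $\nabla\cdot V=0$, the first bracket equals

$$
\mu_j\Big(2\sum_{a,c}\partial_aV^c\,\partial_a\partial_cu+V\cdot\nabla\Delta u\Big)=\mu_j\nabla\cdot\big(2(\nabla^2u)V-V\Delta u\big).
$$

Since $\nabla\cdot B_j=0$, the second bracket equals $\nabla\cdot(w_jB_j-\mu_j\delta_j\nabla u)$.

Let $\mathbb E_j$ denote conditional expectation given $(\beta_i)_{i>j}$. We have $\mathbb E_jw_j=0$, so (7) gives

$$
\mathbb E_j[w_jB_j]=\mathbb E[\beta_j\otimes V]\,\nabla u=\mu_j\delta_j\nabla u .
$$

Thus the change of diffusivity exactly centres the flux $w_jB_j$. We obtain $r_j-r_{j+1}=\nabla\cdot f_j$ with

$$
f_j=\mu_j\big(2\nabla^2u_{j+1}-(\Delta u_{j+1})I\big)V_j+w_jB_j-\mathbb E_j[w_jB_j]. \tag{16}
$$

The field $f_j$ depends only on $(\beta_i)_{i\ge j}$, and $\mathbb E_jf_j=0$. Hence the $f_j$ are orthogonal. Subtracting a conditional expectation does not increase the norm, so $\|f_j\|^2$ is at most a constant times the left side of (13). For $f=\sum_{j<N}f_j$, the bounds (13), (14) and (6) give

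$$
\|f\|^2=\sum_j\|f_j\|^2\lesssim\varepsilon^2\sum_j\delta_jm_{j+1}^2\lesssim\varepsilon^2\Lambda\sum_j\frac{\delta_j}{\mu_{j+1}}\le\varepsilon^2\Lambda .
$$

Since $r_0=r_N+\nabla\cdot f$, the proof is complete. ∎

## 4. Comparison with the true coordinates

In the harmonic case, let $H=F_L(0)$ and let $\langle\cdot\rangle$ be the identity operation. In the Lagrangian case, let $H=\nabla\bar X_t(0)$ and let $\langle\cdot\rangle$ be the average over $t\in[T,2T]$. In both cases, $R=\langle|H|^2\rangle$ and $K=\langle|\det H|\rangle$.

**Lemma 4.** $\ \mathbb E\langle|H-G|^2\rangle\lesssim\varepsilon^2\Lambda$.

**Proof.** By Proposition 3, it suffices to show that $\mathbb E\langle|H\xi-\nabla u_0|^2\rangle\lesssim\varepsilon^2\Lambda$ for each unit vector $\xi$.

*Harmonic case.* The field $z=\nabla u_0-F_L\xi$ is stationary, square-integrable and curl-free, with mean zero. It solves $\nabla\cdot z+b_L\cdot z=\nabla\cdot f$. By the Fact, $\|z\|^2\le\|f\|^2\lesssim\varepsilon^2\Lambda$.

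*Lagrangian case.* We have $\partial_t\bar X=\Delta\bar X+b\cdot\nabla\bar X$ componentwise. So the stationary field $q=\xi\cdot\bar X_t-u_0$ solves

$$
\partial_tq-\Delta q-b\cdot\nabla q=\xi\cdot\beta_N+\nabla\cdot f,\qquad q|_{t=0}=-\varphi .
$$

Multiply by $2q$ and take expectations; the appendix checks integrability. The drift term vanishes, because $2q\,b\cdot\nabla q=\nabla\cdot(q^2b)$ is the divergence of a stationary field. Hence

$$
\begin{aligned}
\frac d{dt}\|q\|^2+2\|\nabla q\|^2&=2\,\mathbb E[q\,\xi\cdot\beta_N]-2\,\mathbb E[\nabla q\cdot f]\\
&\le T^{-1}\|q\|^2+T\|\beta_N\|^2+\|\nabla q\|^2+\|f\|^2 .
\end{aligned}
$$

By (5), $T\|\beta_N\|^2\le\varepsilon^2$. Multiply by $e^{-t/T}$ and integrate. Since $T=L^2$, Proposition 3 gives

$$
e^{-2}\int_0^{2T}\|\nabla q\|^2\,dt\le\|\varphi\|^2+T\big(\varepsilon^2+\|f\|^2\big)\lesssim\varepsilon^2\Lambda T .\qquad∎
$$

## 5. The matrix product

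**Lemma 5.** *We have $\mathbb E|G|^2=2\mu_N$ and $\mathbb E(\det G)^2\lesssim1$. For $\frac12\le p\le\frac32$,*

$$
\mathbb E|G|^{2p}\lesssim\Lambda^{p(p+1)/2}. \tag{17}
$$

**Proof.** The first claim follows from independence and (9) with $M=0$.

Since $A_j$ is centred Gaussian, its odd moments vanish, and its moments of orders $4$, $6$ and $8$ are $O(\delta_j^2)$. Since it is trace-free, $\det(I+A_j)=1+\det A_j$. By (8) and (6),

$$
\mathbb E(\det G)^2=\prod_j\big(1+\mathbb E(\det A_j)^2\big)\le e^{C\sum_j\delta_j^2}\lesssim1 .
$$

For (17), fix a unit vector $e$ and write $|(I+A_j)e|^2=1+Y$, where $Y=2e\cdot A_je+|A_je|^2$. By (8),

$$
\mathbb EY=\delta_j,\qquad\mathbb EY^2=\delta_j+O(\delta_j^2),\qquad\mathbb EY^3=O(\delta_j^2),\qquad\mathbb EY^4=O(\delta_j^2).
$$

For all $y\ge-1$, the function $(1+y)^p$ differs from its cubic Taylor polynomial at $0$ by at most $Cy^4$. This is Taylor's theorem for $|y|\le\frac12$, and for $|y|>\frac12$ both functions are $O(y^4)$. With $\gamma=p+\frac{p(p-1)}2=\frac{p(p+1)}2$, we get

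$$
\mathbb E|(I+A_j)e|^{2p}=1+\gamma\delta_j+O(\delta_j^2)\le(1+\delta_j)^\gamma e^{C\delta_j^2}.
$$

This bound is uniform in $e$, and $A_j$ is independent of $g_{j+1}$. Iterating and using (6) gives

$$
\mathbb E|G\xi|^{2p}\le e^{C\varepsilon^2}\mu_N^\gamma\lesssim\Lambda^\gamma .
$$

Apply this to the two columns of $G$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Put $S=|G|^2$ and $D=\langle|H-G|^2\rangle$. Lemmas 4 and 5, with (6), give

$$
\mathbb ED\lesssim\varepsilon^2\Lambda,\qquad\mathbb ES=2\Lambda+O(\varepsilon^2\Lambda),\qquad\mathbb E|\det G|\lesssim1 .
$$

Both $|\cdot|^2$ and $\det$ are quadratic forms on $2\times2$ matrices. Therefore

$$
|R-S|+\big|K-|\det G|\big|\lesssim\sqrt{SD}+D .
$$

By Cauchy–Schwarz, the right side has expectation $O(\varepsilon\Lambda)$. This proves (2).

For (3), the triangle inequality gives $\sqrt R\le\sqrt S+\sqrt D$, so $R\le4D$ or $R\le4S$. The event $R\le4D$ contributes at most $4\,\mathbb ED\lesssim\varepsilon^2\Lambda$. On the event $R\le4S$, we have

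$$
R\le\Lambda^{\theta(3/2-\theta)}(4S)^{1-\theta}\quad\text{if }R\le\Lambda^{3/2-\theta},
$$

$$
R\le\Lambda^{-\theta(3/2+\theta)}(4S)^{1+\theta}\quad\text{if }R\ge\Lambda^{3/2+\theta}.
$$

By (17), each right side has expectation $\lesssim\Lambda^{1-\theta^2/2}$, because for $s=\pm\theta$,

$$
-s\Big(\frac32+s\Big)+\frac{(1+s)(2+s)}2=1-\frac{s^2}2 .\qquad∎
$$

**Proof of Corollary 2.** For small $\varepsilon_0$, (2) gives $\Lambda/2\le\lambda\le2\Lambda$ and the first bound in (4).

For the second bound, put $a=\frac12-\alpha$ and $\theta=a-\ln8/\ln\Lambda$. If $\theta<0$, then $\Lambda^{-a^2/2}\ge8^{-1/4}$ and the bound is trivial. Otherwise,

$$
\lambda^\alpha\,\mathbb ER\le8\Lambda^{1+\alpha}=\Lambda^{3/2-\theta},\qquad\Lambda^{-\theta^2/2}\le\sqrt8\,\Lambda^{-a^2/2},
$$

and the bound follows from (3).

Finally, let $Z=R/\mathbb ER$ and take $\alpha=\frac14$. After decreasing $\varepsilon_0$, (4) gives $\mathbb E[Z;\,Z>\lambda^{1/4}]\ge\frac12$ for all sufficiently large $\lambda$. Since $\lambda\to\infty$ when $\varepsilon^2\ln L\to\infty$, this rules out equi-integrability. ∎

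## Appendix. Integrability in Lemma 4

This is a standard qualitative check. Here $\mathbb E$ also averages over $W$.

Almost surely, $b$ is smooth and grows sublinearly. Since $\nabla\cdot b=0$, the map $x\mapsto X_t(x)$ is an area-preserving diffeomorphism for each path of $W$. Let $h\ge0$ be stationary, and let $Q_n=n+[0,1)^2$ for $n\in\mathbb Z^2$. The quantity

$$
\mathbb E\int_{Q_n}h(X_t(x))\,\mathbf 1\{X_t(x)\in Q_{n'}\}\,dx
$$

depends only on $n'-n$. Its sum over $n'$ is $\mathbb Eh(X_t(0))$, and its sum over $n$ is $\mathbb Eh(0)$. So these two expectations agree, and $(\nabla^mb)(X_t)$ has the Gaussian law of $\nabla^mb(0)$. By Jensen's inequality, for all $p,t>0$,

$$
\mathbb E\exp\Big(p\int_0^t|\nabla b(X_s)|\,ds\Big)\le\mathbb E\,e^{pt|\nabla b(0)|}<\infty .
$$

Differentiate the equation for $X_t$ in $x$. Gronwall's and Hölder's inequalities then show, by induction on $m$, that $\sup_{s\le t}|\nabla^m(X_s(x)-x)|$ has moments of all orders. By Sobolev embedding, the same holds with a local supremum in $x$.

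Hence $\bar X_t-x$ is smooth, and it and its spatial derivatives have all moments, locally uniformly in $t$. The usual derivation of $\partial_t\bar X=\Delta\bar X+b\cdot\nabla\bar X$ from the Markov property therefore applies. The fields $\varphi$ and $f$ are polynomials in Gaussian variables, so they and their derivatives also have all moments. This justifies the energy computation.
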